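\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\epf}{\hspace*{\fill}\mbox{\rule{1ex}{1.4ex}}\par\medskip}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}

\title{Fusion rings for degenerate minimal models by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Milas's theorem that the degenerate modules
for the Virasoro algebra at $c=1$ and for the Neveu--Schwarz algebra at
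$c=\frac32$ fuse like the finite--dimensional representations of
$\mathfrak{sl}(2,\C)$ and $\mathfrak{osp}(1|2)$. In both cases one
Hankel determinant produces the intertwining operators, and a
dimension count shows that there are no others.
\end{abstract}

\section{Introduction}

The Virasoro and Neveu--Schwarz minimal models give rational vertex
operator (super)algebras \cite{W}, \cite{Ad}. At $c=1$ and $c=\frac32$
rationality is lost, but there remains an infinite family of
{\em degenerate} irreducible modules which is closed under fusion.
Milas \cite{M} proved that, for $m,n\in\N=\{0,1,2,\ldots\}$,
$$L\Big(1,\frac{m^2}{4}\Big)\times L\Big(1,\frac{n^2}{4}\Big)
=\sum_{k=0}^{\min(m,n)}L\Big(1,\frac{(m+n-2k)^2}{4}\Big)$$
for the Virasoro algebra, and
$$L\Big(\frac32,\frac{m^2}{2}\Big)\times L\Big(\frac32,\frac{n^2}{2}\Big)
=\sum_{k=0}^{2\min(m,n)}L\Big(\frac32,\frac{(m+n-k)^2}{2}\Big)$$
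for the Neveu--Schwarz algebra. These formulas mean that the space of
intertwining operators into an irreducible module is one--dimensional
if the module is listed on the right, and zero otherwise. Hence the
fusion rings are the representation rings of $\mathfrak{sl}(2,\C)$ and
$\mathfrak{osp}(1|2)$. We prove both formulas here, together with the
parities of the operators in the $N=1$ case (Theorem \ref{main} and
Corollary \ref{ring}).

Several proofs are known. In \cite{M} the upper bound comes from
Frenkel--Zhu bimodules, the structure of Verma modules, and the
projection formulas for singular vectors of \cite{FF} and \cite{BSA}.
Existence comes from Li's construction \cite{Li} or, for $c=1$, from the
$(\mathfrak{sl}_2,{\rm Vir})$--decomposition of a lattice algebra
(cf.\ \cite{DG}, \cite{DJ}). Lin \cite{Lin} uses a projection formula for the
upper bound and obtains the Virasoro operators as limits from minimal
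models. One can also construct a braided tensor category
first (\cite{CJORY}, \cite{CMOY}) and then apply McRae's theorem on
compact orbifolds \cite{McR}; this is how the $N=1$ rules are recovered
in \cite{CMOY}. That route gives the tensor structure as well, but it
rests on the Huang--Lepowsky--Zhang theory and on the embedding diagrams of
Verma modules.

Our argument needs none of these tools, nor the Kac determinant or any
character formula for irreducible modules. For $c=1$ and $n\leq m$ it
runs as follows.
\begin{itemize}
\item Inserting $k=0,\ldots,n$ screening operators into a free field
vertex operator gives $n+1$ intertwining operators. They are nonzero
because a $k\times k$ determinant of binomial coefficients is nonzero.
\item The case $k=1$ shows that $L(1,\frac{n^2}{4})$ is smaller than its
Fock module, and so smaller than its Verma module, at level $n+1$. This
alone forces the {\em sum} of all the fusion coefficients to be at most
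$n+1$.
\end{itemize}
The two numbers agree, so we never have to decide directly which
lowest weights are excluded. For $c=\frac32$ the proof is the same with
$2n+1$ in place of $n+1$, and the relevant coefficient is a product of
two of the same determinants.

The separate ingredients have known sources. Lemma \ref{leading} is the
familiar statement on the leading term of a singular vector \cite{A},
and Lemma \ref{count} is a case of Nahm's inequality \cite{N}
(cf.\ \cite{Miy}). Screened vertex operators go back to \cite{DF} and
\cite{Fe}; see \cite{KK} for first--row modules at generic central
charge. The singular vectors in Fock modules at $c=1$ are those of
\cite{S} and \cite{WY}. Restricting and projecting a free field operator
is the idea of \cite[Section 4]{M}, which is the closest earlier
construction. The identity behind (\ref{product}) is known from the
Moore--Read state \cite{CGT}. What we add is the way these ideas are
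combined, and we prove each of the steps. We take for granted only the
PBW theorem, the Clebsch--Gordan rules, and the basic facts on vertex
operators and free fields recalled in Sections 3.1 and 4.1.

\section{Representations at the levels $c=1$ and $c=\frac32$}

We treat the two algebras together. Let $(\g,c,\ep)$ be either
$({\rm Vir},1,1)$ or $(\mathfrak{ns},\frac32,\frac12)$. Besides the
central element, which always acts as $c$, the algebra $\g$ has a
basis $X_s$, $s\in\ep\Z$. Here $X_s=L_s$ is even for $s\in\Z$,
$X_s=G_s$ is odd for $s\in\Z+\frac12$, and the (super)brackets are
\begin{gather*}
[L_i,L_j]=(i-j)L_{i+j}+\tfrac{c}{12}(i^3-i)\delta_{i+j,0},\qquad
[L_i,G_s]=(\tfrac i2-s)G_{i+s},\\
[G_s,G_t]=2L_{s+t}+\tfrac c3(s^2-\tfrac14)\delta_{s+t,0}.
\end{gather*}
A {\em singular vector} is a nonzero $L_0$--eigenvector killed by all
$X_s$ with $s>0$. Let $M(c,h)$ be the Verma module of lowest weight $h$
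and $L(c,h)$ its irreducible quotient, with even lowest weight vectors.
The degenerate modules are
$$W_n=L(c,h_n),\qquad h_n=\frac{n^2}{4\ep},\qquad n\in\N.$$
Put
$$T=X_{-\ep},\qquad \uu={\rm span}\{X_{-s}:s>1\}.$$
Then $\uu$ is a subalgebra, $[T,\uu]\subset\uu$ and $L_{-1}=T^{1/\ep}$.

\begin{lemma}\label{leading}
If $M(c,h)$ has a singular vector of weight $h+N\ep$, where $N\geq1$, then
$\dim L(c,h)/\uu L(c,h)\leq N$.
\end{lemma}
\pf Let $v$ be the lowest weight vector. By PBW, $M(c,h)$ is a free
$U(\uu)$--module on the vectors $T^iv$, $i\geq0$. The spaces
$M_d=\bigoplus_{i\leq d}U(\uu)T^iv$ are $\uu$--stable, and
\begin{equation}\label{filt}
\g M_d\subset M_{d+1/\ep}.
\end{equation}
Indeed, if $s<-1$ then $X_sT^iv\in M_i$. If $s\geq-1$ then
$X_sT^iv\in\C[T]v$, because these $X_s$ span a subalgebra; comparing
weights gives $X_sT^iv\in M_{i+1/\ep}$. Now (\ref{filt})
follows by induction on the number of factors from $\uu$.

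Write the singular vector as $w=\sum_{i\leq d}P_iT^iv$, with
$P_i\in U(\uu)$ homogeneous and $P_d\neq0$. Suppose that $d<N$. Then
$P_d$ is not a scalar, so it has a PBW expansion
$P_d=\sum_jX_{-t}^jR_j$ in which $t>1$, the $R_j$ involve only
generators $X_{-s}$ with $s>t$, and $R_j\neq0$ for some $j\geq1$. (If $X_{-t}$ is
odd, only $j=0,1$ occur.)

Set $e=d+1/\ep$ and compute $X_{t-1}w$ modulo $M_{e-1}$. The terms with
$i<d$ drop out by (\ref{filt}). In the remaining term, move $X_{t-1}$
to the right. Its brackets with the $X_{-s}$, $s>t$, lie in $\uu$, and
$X_{t-1}T^dv\in M_d$. So only the brackets
$[X_{t-1},X_{-t}]=\kappa L_{-1}$ contribute, where $\kappa$ is $2t-1$ or
$2$. Since $[L_{-1},\uu]\subset\uu$, we get
$$0=X_{t-1}w\equiv\kappa\sum_j jX_{-t}^{j-1}R_j\,T^ev\pmod{M_{e-1}},$$
which contradicts PBW.

Thus $d=N$, and $w$ is a nonzero multiple of $T^Nv$ modulo $\uu M(c,h)$.
As $w$ vanishes in $L(c,h)$ and $T$ preserves $\uu L(c,h)$, the quotient
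$L(c,h)/\uu L(c,h)$ is spanned by $v,Tv,\ldots,T^{N-1}v$.
\epf

\section{Vertex operator (super)algebra $L(c,0)$}

\subsection{Intertwining operators}

The module $V=L(c,0)$ is a vertex operator (super)algebra. It is generated by
$\omega$, with modes $\omega_p=L_{p-1}$, and in the $N=1$ case by $\tau$,
with modes $\tau_p=G_{p-1/2}$. Its irreducible modules are the $L(c,h)$,
$h\in\C$, up to parity (\cite{FZ}, \cite{KW}).

Intertwining operators are defined as in \cite{FHL}, \cite{HM} and
\cite{M}. They satisfy the truncation property, the identity
$\Y(L_{-1}w_1,x)=\partial_x\Y(w_1,x)$ and the Jacobi identity, in which
the only sign is $(-1)^{|u||w_1|}$. No parity is imposed on $\Y$. We
call $\Y$ {\em even} (resp.\ {\em odd}) if the coefficients of
$\Y(w_1,x)w_2$ have parity $|w_1|+|w_2|$ (resp.\ $|w_1|+|w_2|+1$). For
$u\in V$ and $p\in\Z$ the Jacobi identity gives
\begin{align}
[u_p,\Y(w_1,x)]&=\sum_{i\geq0}\binom pi x^{p-i}\Y(u_iw_1,x),\label{comm}\\
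\Y(u_pw_1,x)&=\sum_{i\geq0}(-1)^i\binom pi
\Big(x^iu_{p-i}\Y(w_1,x)-(-1)^{p+|u||w_1|}x^{p-i}\Y(w_1,x)u_i\Big).
\label{iter}
\end{align}
By (\ref{comm}) for $L_0$, the weight $h$ component of $\Y(w_1,x)w_2$ is
a multiple of $x^{h-{\rm wt}\,w_1-{\rm wt}\,w_2}$, so we may set $x=1$ in
matrix coefficients. We write
$$\mathcal N_{m,n}(h)=\dim I\binom{L(c,h)}{W_m\ W_n}.$$
Skew--symmetry of intertwining operators (\cite{FHL}, \cite{HM}) gives
$\mathcal N_{m,n}(h)=\mathcal N_{n,m}(h)$.

\subsection{A bound for the sum of the fusion coefficients}

\begin{lemma}\label{count}
For all $m,n\in\N$,
$$\sum_{h\in\C}\mathcal N_{m,n}(h)\leq\dim W_n/\uu W_n.$$
\end{lemma}
\pf Let $v_1$ be the lowest weight vector of $W_m$. Let $v'$ be the
functional on $L(c,h)$ which reads off the coefficient of the lowest
weight vector; it kills $X_{-s}L(c,h)$ for every $s>0$. To an operator $\Y$ of
type $\binom{L(c,h)}{W_m\ W_n}$ we attach the functional
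$$\Phi(w)=\langle v',\Y(v_1,1)w\rangle,\qquad w\in W_n.$$

The map $\Y\mapsto\Phi$ is injective. For suppose that $\Phi=0$. Applying
(\ref{iter}) repeatedly with $u=\omega,\tau$ and $p\leq0$, we get
$\langle v',\Y(w_1,x)w\rangle=0$ for all $w_1\in W_m$ and $w\in W_n$. By
(\ref{comm}) the coefficients of all the $\Y(w_1,x)w$ span a submodule
of $L(c,h)$. It is killed by $v'$, so it is zero.

Next, (\ref{comm}) gives
\begin{align*}
[L_{-j},\Y(v_1,x)]&=\big(x^{1-j}\partial_x+(1-j)h_mx^{-j}\big)\Y(v_1,x),\\
[G_{-s},\Y(v_1,x)]&=x^{1/2-s}\Y(G_{-1/2}v_1,x).
\end{align*}
Hence $\Phi(L_{-j}w)=\Phi((L_0+jh_m-h)w)$ for $j\geq1$, and
$\Phi(G_{-s}w)$ is the same for all $s>0$. In other words,
\begin{gather}
\Phi(L_{-j}w)=\Phi\big((L_{-1}+(j-1)h_m)w\big),\quad
\Phi(G_{-s}w)=\Phi(G_{-1/2}w)\qquad(j,s>1),\label{ward}\\
\Phi\circ(L_0-L_{-1}+h_m)=h\,\Phi.\label{eigen}
\end{gather}
(The relations with $G$ are absent in the Virasoro case.)

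Let $A$ be the space of all functionals on $W_n$ satisfying
(\ref{ward}); it does not depend on $h$. These relations express
$\Phi(X_{-s}w)$, $s>1$, through values of $\Phi$ on vectors of smaller
weight. By induction on the weight, an element of $A$ is therefore determined by
its restriction to a graded complement of $\uu W_n$. So
$\dim A\leq\dim W_n/\uu W_n$. Finally, by (\ref{eigen}) the subspaces of $A$
coming from different $h$ lie in different eigenspaces of one
operator on $W_n^*$, so their sum is direct.
\epf

\section{Construction of the intertwining operators}

\subsection{Fock modules and the screening operator}

We recall the standard free field facts (\cite{KR}, \cite{DL},
\cite{K}). For $\lambda\in\mathbb R$ let $H_\lambda$ be the Fock module
for $[a_i,a_j]=i\delta_{i+j,0}$, generated by a vector $e_\lambda$ with
$a_0e_\lambda=\lambda e_\lambda$. There is an $H_0$--intertwining
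operator of type $\binom{H_{\lambda+\mu}}{H_\mu\ H_\lambda}$ whose value
on $e_\mu$ is
$$\Gamma_\mu(z)=E_\mu z^{\mu a_0}
\exp\Big(\mu\sum_{j>0}\frac{a_{-j}}{j}z^j\Big)
\exp\Big(-\mu\sum_{j>0}\frac{a_j}{j}z^{-j}\Big),$$
where $E_\mu$ sends $e_\lambda$ to $e_{\lambda+\mu}$ and commutes with the
$a_j$, $j\neq0$. Let $\Lambda$ be the vacuum Fock module of a free fermion
$\psi(z)=\sum_{s\in\Z+1/2}\psi_sz^{-s-1/2}$, with
$\psi_s\psi_t+\psi_t\psi_s=\delta_{s+t,0}$. These spaces have positive
definite Hermitian forms $(\,,)$, linear in the second variable, for
which $e_\lambda$ and ${\bf 1}$ are unit vectors, $a_j^\dagger=a_{-j}$ and
$\psi_s^\dagger=\psi_{-s}$. Normal ordering gives
\begin{equation}\label{corr}
\big(e_{\lambda+\sum\mu_i},\Gamma_{\mu_0}(z_0)\cdots\Gamma_{\mu_k}(z_k)e_\lambda\big)
=\prod_iz_i^{\lambda\mu_i}\prod_{i<j}(z_i-z_j)^{\mu_i\mu_j}.
\end{equation}
Here and below, binomials are expanded in nonnegative powers of their second term.

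For $n\in\Z$ we define
$$\begin{array}{lll}
F_n=H_{n/\sqrt2},& |n\rangle=e_{n/\sqrt2}&\mbox{ if }\g={\rm Vir},\\[2pt]
F_n=H_n\otimes\Lambda,& |n\rangle=e_n\otimes{\bf 1}&\mbox{ if }\g=\mathfrak{ns},
\end{array}$$
with $H_\lambda$ purely even. The algebra $\g$ acts on $F_n$ through
$\omega=\frac12a_{-1}^2|0\rangle$ in the first case, and through
$\omega=\frac12(a_{-1}^2+\psi_{-3/2}\psi_{-1/2})|0\rangle$ and
$\tau=a_{-1}\psi_{-1/2}|0\rangle$ in the second. The vector $|n\rangle$ is singular
of weight $h_n=n^2/4\ep$. In the second case
$G_{-1/2}|n\rangle=n\psi_{-1/2}|n\rangle$.

We note two consequences. First, $F_n$ and $M(c,h_n)$ have the
same graded dimension, since both have one creation operator in each
positive degree in $\ep\Z$, with matching parities. Second,
$X_s^\dagger=X_{-s}$. So the orthogonal projection onto a submodule
commutes with $\g$, and every singular vector generates an irreducible
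submodule. In particular, for $n\in\N$ we identify $W_n$ with $U(\g)|n\rangle\subset F_n$,
and $V$ with the subalgebra $W_0$ of $F_0$.

Let $\Y_0$ be the intertwining operator above, tensored in the $N=1$ case with the vertex
operator map of $\Lambda$. It is an even
$V$--intertwining operator of type $\binom{F_{m+n}}{F_m\ F_n}$ for all
$m,n\in\Z$. Put
$$\begin{array}{ll}
S(z)=\Y_0(|{-2}\rangle,z)=\Gamma_{-\sqrt2}(z)&\mbox{ if }\g={\rm Vir},\\[2pt]
S(z)=-\Y_0(G_{-1/2}|{-1}\rangle,z)=\Gamma_{-1}(z)\psi(z)&\mbox{ if }\g=\mathfrak{ns}.
\end{array}$$
On $F_n$ this series has only integral powers of $z$. Since $h_{-2\ep}=\ep$,
formula (\ref{comm}) gives
$$[L_j,S(z)]=\partial_z\big(z^{j+1}S(z)\big),\qquad
[G_s,S(z)]=-\partial_z\big(z^{s+1/2}\Gamma_{-1}(z)\big).$$
Thus the {\em screening operator}
$$Q=\Res_zS(z):F_n\longrightarrow F_{n-2\ep}$$
commutes with the $L_j$ and anticommutes with the $G_s$. It follows that
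$Q^k|n\rangle$ is either zero or a singular vector of weight $h_n$.

\subsection{A Hankel determinant}

Fix $m,n\in\N$. Let $f(z)=z^{-n}(1-z)^{-m}$, $D_0=1$ and
$$D_k=\Res_{z_1}\cdots\Res_{z_k}\prod_{i<j}(z_i-z_j)^2\prod_{i=1}^kf(z_i).$$

\begin{lemma}\label{hankel}
$D_k\neq0$ for $0\leq k\leq\min(m,n)$.
\end{lemma}
\pf Let $k\geq1$. Expanding the two Vandermonde determinants, we find
$$D_k=k!\,\det\big(\Res_zz^{i+j}f(z)\big)_{0\leq i,j<k}.$$
A vector in the kernel of this matrix is a polynomial $P(z)$ of degree
less than $k$ such that the coefficients of
$P(z)(1-z)^{-m}=\sum_{t\in\Z}c_tz^t$ vanish for $n-k\leq t<n$.

For every integer $t\geq1-m$, the coefficient of $z^t$ in $(1-z)^{-m}$
equals $(t+1)\cdots(t+m-1)/(m-1)!$. So in the range $t\geq k-m$ the
number $c_t$ is a polynomial in $t$ of degree less than $m$. This polynomial
vanishes at the $m-k$ negative integers of that range, and at the $k$
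nonnegative integers $n-k,\ldots,n-1$. Hence it is zero. Then $c_t=0$ for
all $t\geq0$, and $P=0$.
\epf

\begin{remark}
{\em By the Jacobi--Trudi formula, $D_k/k!$ is up to sign the
Schur polynomial of shape $((n-k)^k)$ in $m$ variables, evaluated at $(1,\ldots,1)$. This
agrees with the description of $Q^k|n\rangle$ in \cite{S} and \cite{WY}.}
\end{remark}

\subsection{Intertwining operators among the degenerate modules}

\begin{proposition}\label{exist}
Let $m,n,k\in\N$ with $\ep k\leq\min(m,n)$, and let $r=m+n-2\ep k$. Then
$Q^k|n\rangle\neq0$, and there is a nonzero intertwining operator of type
$\binom{W_r}{W_m\ W_n}$. In the $N=1$ case it has the parity of $k$.
\end{proposition}
\pf Let $\eta=|r\rangle$, unless $\g=\mathfrak{ns}$ and $k$ is odd. In
that case $r>0$, and we let
$\eta=\psi_{-1/2}|r\rangle=r^{-1}G_{-1/2}|r\rangle$. Either way
$\eta\in W_r\subset F_r$. It suffices to prove that
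$$C=\big(\eta,\ \Y_0(|m\rangle,1)\,Q^k|n\rangle\big)\neq0.$$
Indeed, $Q^k|n\rangle$ is then nonzero and generates a copy of $W_n$ in
$F_{n-2\ep k}$. Restrict $\Y_0$ to $W_m\subset F_m$ and to this copy, and
compose with the orthogonal projection $F_r\rightarrow W_r$. The result
is an intertwining operator having $C$ as a matrix coefficient. In the
$N=1$ case $\Y_0$ and the projection are even, while $Q^k|n\rangle$ has
the parity of $k$; this gives the last assertion.

In the Virasoro case, (\ref{corr}) with $z_0=1$ says that $C=D_k$, and
Lemma \ref{hankel} applies.

In the $N=1$ case put $p=\lceil k/2\rceil$ and $q=\lfloor k/2\rfloor$.
Now (\ref{corr}) gives
\begin{equation}\label{nsres}
C=\Res_{z_1}\cdots\Res_{z_k}
\big(\psi_{-1/2}^{\,p-q}{\bf 1},\psi(z_1)\cdots\psi(z_k){\bf 1}\big)
\prod_{i<j}(z_i-z_j)\prod_{i=1}^kf(z_i).
\end{equation}
By the boson--fermion correspondence \cite{K}, the field
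$(\Gamma_1(z)+\Gamma_{-1}(z))/\sqrt2$ on $\bigoplus_{j\in\Z}H_j$ satisfies the
relations of $\psi(z)$. It generates from $e_0$ a copy of $\Lambda$,
with the same weights, in which $\psi_{-1/2}{\bf 1}=(e_1+e_{-1})/\sqrt2$.
On this copy $(\psi_{-1/2}{\bf 1},\,\cdot\,)=\sqrt2\,(e_1,\,\cdot\,)$.
Applying (\ref{corr}) once more, we obtain
$$\big(\psi_{-1/2}^{\,p-q}{\bf 1},\psi(z_1)\cdots\psi(z_k){\bf 1}\big)
=2^{-q}\sum_\sigma\prod_{i<j}(z_i-z_j)^{\sigma_i\sigma_j},$$
where $\sigma\in\{\pm1\}^k$ runs over the sequences with $p$ plus
signs and $q$ minus signs. After substitution in (\ref{nsres}), the exponent
of $z_i-z_j$ is $2$ if $\sigma_i=\sigma_j$ and $0$ otherwise. The
variables therefore separate into two groups, and
\begin{equation}\label{product}
C=2^{-q}\binom kq D_pD_q.
\end{equation}
Since $q\leq p\leq\min(m,n)$, this is nonzero by Lemma \ref{hankel}.
\epf

\section{Fusion rings for the degenerate minimal models}

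\begin{theorem}\label{main}
Let $m,n\in\N$ and $h\in\C$. Then
$$\dim I\binom{L(c,h)}{L(c,h_m)\ L(c,h_n)}=1$$
if $h=h_{m+n-2\ep k}$ for an integer $k$ with
$0\leq k\leq\min(m,n)/\ep$, and the dimension is $0$ otherwise. In the
$N=1$ case the operators are even for even $k$ and odd for odd $k$.
\end{theorem}
\pf By skew--symmetry we may assume $n\leq m$ when computing dimensions.
Proposition \ref{exist} gives $\mathcal N_{m,n}(h)\geq1$ for the
$n/\ep+1$ listed weights, which are distinct.

The same proposition, applied to the triple $(1,n+2\ep,1)$, shows that
$Q|n+2\ep\rangle$ is a singular vector in $F_n$. Its weight is
$h_{n+2\ep}=h_n+n+\ep$. It is orthogonal to $|n\rangle$ and, being
singular, to all of $W_n$. So in this weight $W_n$ has smaller dimension than
$F_n$, and hence than $M(c,h_n)$. A nonzero vector of least
weight in the kernel of $M(c,h_n)\rightarrow W_n$ is therefore a singular vector
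of weight $h_n+N\ep$, with $1\leq N\leq n/\ep+1$. Lemmas \ref{count} and
\ref{leading} now give
$$\sum_{h\in\C}\mathcal N_{m,n}(h)\leq\dim W_n/\uu W_n\leq n/\ep+1.$$
Thus each listed weight occurs exactly once, and no other weight occurs.
For either order of $m$ and $n$, each nonzero space is spanned by the operator
of Proposition \ref{exist}, which determines the parity.
\epf

\begin{corollary}\label{ring}
On the free abelian group with basis $b(n)$, $n\in\N$, define
$$b(m)\times b(n)=\sum_{r\in\N}\mathcal N_{m,n}(h_r)\,b(r).$$
This is a commutative associative ring. It is isomorphic to
${\mathcal R}ep(\mathfrak{sl}(2,\C))$ for $c=1$, and to
${\mathcal R}ep(\mathfrak{osp}(1|2))$ for $c=\frac32$, where
representations are taken up to parity.
\end{corollary}
\pf The finite--dimensional irreducible representations of
$\mathfrak{sl}(2,\C)$ (for $\ep=1$) and of $\mathfrak{osp}(1|2)$ (for
$\ep=\frac12$) form a sequence $U_n$, $n\in\N$, with $\dim U_n=n/\ep+1$. Their
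Clebsch--Gordan rule is
$$U_m\otimes U_n\cong\bigoplus_{k=0}^{\min(m,n)/\ep}U_{m+n-2\ep k}$$
(see \cite{SNR} for $\mathfrak{osp}(1|2)$). By Theorem \ref{main}, the
map $b(n)\mapsto[U_n]$ is an isomorphism.
\epf

\begin{remark}
{\em In the notation of \cite{M} our $N=1$ weight $h_n$ is
$h_{1,2n+1}$. With the numbering of the arXiv version, Theorem
\ref{main} and Corollary \ref{ring} contain Theorems 3.3, 3.4, 10.1(c)
and 10.2 and Corollary 10.1 of that paper. Its intermediate statements
about bimodules and Verma modules are bypassed rather than reproved.}
\end{remark}

\section{Future work and open problems}
\begin{itemize}
\item Lemmas \ref{leading} and \ref{count} make no use of the value of
$c$, but Sections 4 and 5 use unitarity. Can the count be carried out in
the non--semisimple Fock modules at $c=13-6p-6p^{-1}$, to give a
direct proof of the fusion rules in \cite{Lin}?
\item For the algebras ${\mathcal W}(\mathfrak{sl}_N)$ at $c=N-1$ one
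expects multiplicities greater than one. Is there a similar count in that case?
\end{itemize}

\end{document}
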